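# Representations of operator fractional Brownian motions: arbitrary exponents, one-sided kernels and Volterra kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didier and Pipiras represented operator fractional Brownian motions (OFBMs) in the spectral domain when the characteristic roots of the exponent have real parts in $(0,1)$, and as two-sided moving averages under a further restriction at real part $1/2$. We remove both restrictions, which in particular proves a conjecture of Amblard, Coeurjolly, Lavancier and Philippe. We then compute the Wold decomposition of an OFBM in closed form. A one-sided moving average representation exists exactly when an explicit rank condition holds, and this condition is satisfied whenever the spectral density has full rank. The canonical kernel is a matrix power function multiplied by a rotation in logarithmic time. Finally, a Volterra representation on the half-line is shown to exist exactly when the spectral density has full rank and no root lies on the boundary of the admissible strip.

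## 1. Introduction

Fractional Brownian motion has three classical integral representations:

1. the spectral representation;
2. the one-sided moving average of Mandelbrot and Van Ness [12];
3. the Volterra representation of Molchan and Golosov [13].

We determine which of these persist in the multivariate setting.

An *operator fractional Brownian motion* (OFBM) is a centered Gaussian process $X=\{X(t)\}_{t\in\mathbb R}$ in $\mathbb R^n$ that is continuous in probability, has stationary increments, and satisfies

$$\{X(ct)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\{c^HX(t)\}_{t\in\mathbb R},\qquad c>0,\tag{1.1}$$

for a real matrix $H$, called an exponent. It is also required to be *proper*, meaning that $\mathbb EX(t)X(t)^*$ is invertible for $t\ne0$. Write $h_k$ for the characteristic roots of $H$, and put $D=H-\frac12I$ and $e_t(x)=(e^{itx}-1)/(ix)$.

Didier and Pipiras [6, Theorems 3.1 and 3.2] proved that if

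$$0<\operatorname{Re}h_k<1,\qquad k=1,\dots,n,\tag{1.2}$$

then, for some complex matrix $A$, the process $X$ has the law of

$$X_A(t)=\int_{\mathbb R}e_t(x)\big(x_+^{-D}A+x_-^{-D}\overline A\big)\widetilde B(dx).\tag{1.3}$$

If in addition $\operatorname{Re}h_k\ne1/2$ for all $k$, they obtained the two-sided moving average

$$\int_{\mathbb R}\Big(\big((t-u)_+^D-(-u)_+^D\big)M_++\big((t-u)_-^D-(-u)_-^D\big)M_-\Big)B(du).\tag{1.4}$$

They also gave a logarithmic formula for $H=\frac12I$ and worked out one $2\times2$ Jordan block.

The spectral theory has since been extended to random fields [3] and to Hilbert space values [16]. Moving averages for fields are constructed in [3] for diagonalizable exponents with real roots, under further hypotheses. For OFBMs, the explicit time domain formulas recorded in [4, Section 2.2] are still those of [6]. Amblard et al. [1, Remark 6] conjectured that, for diagonal $H$, the logarithmic formula holds for each component with $h_k=1/2$, whatever the other roots are. This is listed as unproved in [7, Remark 2.6].

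Less is known about one-sided representations. The subclass $M_-=0$ of (1.4), called causal in [1], imposes one constraint on each pair of components. This leaves open whether other OFBMs are one-sided with a different kernel. In discrete time, Kechagias and Pipiras [10] used oscillating coefficients to construct one-sided long-range dependent series with a general phase at frequency zero. Those series are not exactly self-similar.

Our results are as follows. Set

$$S=AA^*,\qquad T=e^{i\pi H/2}\,S\,e^{-i\pi H^*/2}.\tag{1.5}$$

**(a)** With no hypothesis on $H$, every OFBM has the form $Z_0+tZ_1+X_A(t)$, and $X_A$ has an explicit two-sided moving average representation (Theorems 3.1 and 3.2). We give necessary and sufficient conditions for (1.4) and for properness.

**(b)** An OFBM has a one-sided moving average representation if and only if (1.2) holds and

$$\operatorname{rank}T=\operatorname{rank}\operatorname{Re}T.\tag{1.6}$$

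Condition (1.6) holds whenever $A$ is invertible. The representation can be taken to be

$$\int_{\mathbb R}\Big((t-u)_+^D\,M\,(t-u)_+^{-Q}-(-u)_+^D\,M\,(-u)_+^{-Q}\Big)B(du),\tag{1.7}$$

where $M$ is real, $Q$ is real and skew-symmetric, both are explicit, and $B$ is the innovation process of $X$. When (1.6) fails, we identify the deterministic part of $X$ (Theorem 5.1).

**(c)** An OFBM has a Volterra representation on $[0,\infty)$ if and only if (1.2) holds and $A$ is invertible (Theorem 6.1). In contrast with (b), the kernel here is obtained as an outer spectral factor, and we do not have a closed form for it.

Two methods are borrowed. Matrix powers are the classical tool for factoring piecewise constant matrix functions [5]. Spectral factorization of the Lamperti transform was applied to fractional Brownian motion by Nuzman and Poor [14].

Section 2 collects notation and background. Sections 3 and 4 prove (a), Section 5 proves (b), and Section 6 proves (c). Two technical lemmas are placed in the appendices.

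## 2. Preliminaries

### 2.1. Notation

We write $A^*$ for the conjugate transpose and $A=A_1+iA_2$ for the entrywise real and imaginary parts. The real skew-symmetric $m\times m$ matrices form $so(m)$. Functions of matrices are primary matrix functions, and $p^L=\exp(L\log p)$ uses the principal logarithm. We set $u_+^L=u^L$ for $u>0$ and $u_+^L=0$ otherwise, and $u_-^L=(-u)_+^L$.

Let $V_0$, $V$ and $V_1$ be the real spectral subspaces of $H$ for the roots whose real parts are equal to $0$, lie in $(0,1)$, and are equal to $1$, respectively.

The Fourier transform is $\widehat f(x)=\int e^{iux}f(u)\,du$. A standard vector Brownian motion $B$ on $\mathbb R$ and its spectral measure $\widetilde B$ are related by

$$\int f(u)B(du)=(2\pi)^{-1/2}\int\widehat f(x)\widetilde B(dx),\qquad f\in L^2.\tag{2.1}$$

Thus $\mathbb E\widetilde B(dx)\widetilde B(dx)^*=I\,dx$, and the law of $X_A$ depends on $A$ only through $S$. We shall use the bound $|e_t(x)|\le(|t|+2)/(1+|x|)$.

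For a process $X$, let $\mathcal H_t(X)$ be the closed linear span of the entries of $X(s)-X(s')$ with $s,s'\le t$. Here $t=\infty$ is allowed, and $\mathcal H_{-\infty}(X)=\bigcap_t\mathcal H_t(X)$.

### 2.2. Hardy spaces and spectral theory

Let $\mathbb H^q$ be the Hardy space of the half-plane $\operatorname{Re}p>0$. Its elements are identified with their boundary values at $p=ix$. We use the following facts [8, Chapter II].

**(H1)** For $q=1,2$, a function $\varphi\in L^q$ belongs to $\mathbb H^q$ if and only if $\widehat\varphi$ vanishes a.e. on $(-\infty,0)$.

**(H2)** A nonzero $\varphi\in\mathbb H^q$ satisfies $\int\log|\varphi(x)|\,(1+x^2)^{-1}dx>-\infty$.

**(H3)** If $g$ is bounded and outer, $\varphi\in L^2$ and $g\varphi\in\mathbb H^1$, then $\varphi\in\mathbb H^2$.

We also use two results on centered, $L^2$-continuous Gaussian processes in $\mathbb R^n$.

**(S1)** [17] If $X$ has stationary increments, then
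$$X(t)-X(0)=tZ_1+\int_{x\ne0}e_t(x)\widetilde Y(dx),$$
where $Z_1$ is independent of the orthogonal random measure $\widetilde Y$. The matrix measure $F(dx)=\mathbb E\widetilde Y(dx)\widetilde Y(dx)^*$ is determined by the law of $X$. It satisfies $F(-dx)=\overline{F(dx)}$ and $\int(1+x^2)^{-1}\operatorname{tr}F(dx)<\infty$.

**(S2)** [15, Chapter III] Let $Y$ be stationary with $\mathbb EY(\tau)Y(0)^*=\int e^{i\tau\xi}\phi(\xi)\,d\xi$. Let $\mathcal G_\tau$ be the closed span of the entries of $Y(\sigma)$, $\sigma\le\tau$.

- If $\bigcap_\tau\mathcal G_\tau=\{0\}$, then $\phi=\Psi\Psi^*$ a.e. for a possibly rectangular matrix $\Psi$ with entries in $\mathbb H^2$.
- If $\int\log\det\phi(\xi)\,(1+\xi^2)^{-1}d\xi>-\infty$, then $Y(\tau)=\int_{-\infty}^\tau\kappa(\tau-\sigma)B_0(d\sigma)$ for an $n$-dimensional Brownian motion $B_0$ with $\mathcal H_\tau(B_0)=\mathcal G_\tau$. The Laplace transform of $\kappa$ is an outer factor of $2\pi\phi$.

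## 3. Integral representations for arbitrary exponents

### 3.1. Spectral domain representations

The first theorem does not assume properness, which is treated in Section 4.

**Theorem 3.1.** *Let $H$ be any real $n\times n$ matrix. A centered, $L^2$-continuous Gaussian process $X$ with stationary increments satisfies (1.1) if and only if*

$$\{X(t)\}_{t\in\mathbb R}\overset{\mathcal L}{=}\{Z_0+tZ_1+X_A(t)\}_{t\in\mathbb R},\tag{3.1}$$

*where:*

*(i) $A$ is a complex $n\times n$ matrix whose columns lie in $V+iV$;*

*(ii) $(Z_0,Z_1)$ is a centered Gaussian vector in $V_0\times V_1$, independent of $\widetilde B$, such that $(c^HZ_0,c^{H-I}Z_1)$ has the same law for all $c>0$.*

*The matrix $S=AA^*$ and the law of $(Z_0,Z_1)$ are determined by $H$ and the law of $X$.*

**Proof.** Let $\varphi_t$ denote the integrand in (1.3). Direct substitution gives

$$c^{-H}\varphi_{ct}(x)=c^{1/2}\varphi_t(cx).\tag{3.2}$$

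After the changes of variable $x=e^{\pm y}$, the condition $\int_0^\infty\|x^{-D}A\|^2(1+x^2)^{-1}dx<\infty$ becomes

$$\int_0^\infty\big(\|e^{-yH}A\|^2+\|e^{-y(I-H)}A\|^2\big)\,dy<\infty.\tag{3.3}$$

By the Jordan decomposition, (3.3) is equivalent to (i). Hence, under (i) and (ii), the process in (3.1) is well defined, $L^2$-continuous and has stationary increments. It satisfies (1.1) by (3.2). We prove the converse in three steps.

*Step 1: the polynomial part.* Apply (S1), and put $Z_0=X(0)$ and $X'(t)=X(t)-Z_0-tZ_1$. By dominated convergence, $Z_1$ is the $L^2$ limit of $(X(t)-X(0))/t$ as $t\to\infty$. Therefore (1.1) implies

$$\big(Z_0,\,cZ_1,\,X'(c\,\cdot)\big)\overset{\mathcal L}{=}\big(c^HZ_0,\,c^HZ_1,\,c^HX'\big).\tag{3.4}$$

This gives the invariance in (ii). In particular, $c^H(\operatorname{Var}Z_0)^{1/2}$ and $c^{H-I}(\operatorname{Var}Z_1)^{1/2}$ are bounded over $c>0$. It follows that $Z_0\in V_0$ and $Z_1\in V_1$ a.s.

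*Step 2: the spectral measure.* As in [6], the scaling of $X'$ and the uniqueness of $F$ give $F(c\Delta)=c^{I-H}F(\Delta)c^{I-H^*}$ for Borel sets $\Delta$. The locally finite matrix measure $x^{H-I}F(dx)x^{H^*-I}$ on $(0,\infty)$ is thus invariant under dilations. By uniqueness of Haar measure, it equals $S\,dx/x$ for a unique $S\ge0$. Consequently,
$$F(dx)=x^{-D}Sx^{-D^*}dx,\qquad x>0.$$
Take $A=S^{1/2}$. The integrability of $F$ gives (3.3), hence (i), and $X'\overset{\mathcal L}{=}X_A$.

*Step 3: independence.* It remains to show that $Z_0$ and $X'$ are uncorrelated. By (3.4),
$$\mathbb EX'(t)Z_0^*=\mathbb E\big(c^{-H}X'(ct)\big)\big(c^{-H}Z_0\big)^*.$$
As $c\to\infty$, the right-hand side of (3.2) tends weakly to zero in $L^2(\mathbb R)$. Hence the entries of $c^{-H}X'(ct)$ tend weakly to zero in $L^2(\mathbb P)$. The entries of $c^{-H}Z_0$ remain in a bounded subset of a fixed finite-dimensional subspace. The expectation therefore tends to zero, and so it vanishes. ∎

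The process $X_A$ takes values in $V$. In studying it, we may restrict $H$ to $V$ and assume (1.2).

### 3.2. Time domain representations

For $u\ne0$, define

$$f_1(u)=\operatorname{sign}(u)|u|^D,\qquad f_2(u)=\int_1^{|u|}v^{D-I}\,dv.$$

Let $\sigma(d)=\sin(\pi d/2)/d$, with $\sigma(0)=\pi/2$. None of $\sigma(d)$, $\cos(\pi d/2)$ and $\Gamma(1+d)$ vanishes in the strip $|\operatorname{Re}d|<1/2$.

**Theorem 3.2.** *Under (1.2), and with no further condition on $H$,*

$$X_A(t)=\int_{\mathbb R}\sum_{j=1}^2\big(f_j(t-u)-f_j(-u)\big)M_j\,B(du),\tag{3.5}$$

*where*

$$M_1=\sqrt{\pi/2}\;\Gamma(I+D)^{-1}\cos(\pi D/2)^{-1}A_1,\qquad M_2=-\sqrt{\pi/2}\;\Gamma(I+D)^{-1}\sigma(D)^{-1}A_2.$$

**Proof.** By Lemma A.1, the kernel in (3.5) is square integrable. Its Fourier transform is

$$2e_t(x)|x|^{-D}\Gamma(I+D)\big(\cos(\pi D/2)M_1-i\operatorname{sign}(x)\sigma(D)M_2\big).$$

This equals $\sqrt{2\pi}\,e_t(x)|x|^{-D}(A_1+i\operatorname{sign}(x)A_2)$. Now apply (2.1). ∎

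**Remark 3.1.** Let $H$ be diagonal. A row with $h_k=1/2$ has the kernels $\operatorname{sign}(t-u)-\operatorname{sign}(-u)$ and $\log|t-u|-\log|u|$. Every other row has the form (1.4). This proves the conjecture in [1, Remark 6].

The next corollary gives the exact range of validity of (1.4).

**Corollary 3.1.** *Assume (1.2). The process $X_A$ has a representation (1.4) if and only if $v^*Sw$ is real for all real $v,w\in\ker D^*$. Every OFBM with exponent $H$ has such a representation if and only if $\dim\ker(H-\frac12I)\le1$.*

**Proof.** We have $f_2(u)D=|u|^D-I$. Hence (1.4) is (3.5) with
$$M_1=\tfrac12(M_+-M_-),\qquad M_2=\tfrac12D(M_++M_-).$$
It follows that (1.4) is available exactly when $S$ has a square factor $A$ such that the range of $A_2$ lies in that of $D$. Equivalently, $U^*A$ is real, where the columns of $U$ form a real basis of $\ker D^*$.

This condition implies that $U^*SU$ is real. Conversely, if $U^*SU$ is real, write it as $RR^*$ with $R$ real and having $n$ columns. The rows of $U^*A$ and of $R$ have the same Gram matrix, so $U^*AO=R$ for some unitary $O$. Replace $A$ by $AO$.

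If $\dim\ker D\le1$, the condition always holds. Otherwise it fails for $S=I+i\varepsilon\Theta$, where $\Theta\in so(n)$, $U^*\Theta U\ne0$ and $\varepsilon>0$ is small. This $S$ is positive definite, so it defines an OFBM. ∎

## 4. Conditions for properness

Full rank of $\operatorname{Re}S$ is sufficient for properness under (1.2), but it is not necessary [6, Section 4]. The exact condition is Kalman's rank condition from control theory.

**Proposition 4.1.** *The process (3.1) is proper if and only if $\mathbb R^n=V_0\oplus V\oplus V_1$, the vector $(Z_0,Z_1)$ is nondegenerate in $V_0\times V_1$, and*

$$\text{the columns of }H^jA_1\text{ and }H^jA_2,\quad0\le j<n,\quad\text{span }V.\tag{4.1}$$

**Proof.** The vectors $Z_0+tZ_1\in V_0\oplus V_1$ and $X_A(t)\in V$ are independent. It therefore suffices to find the support of $X_A(t)$ for $t\ne0$. For real $v$,
$$\mathbb E\big(v^*X_A(t)\big)^2=2\int_0^\infty|e_t(x)|^2\,|v^*x^{-D}A|^2\,dx.$$
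This vanishes if and only if $v^*x^{-D}A\equiv0$, that is, if and only if $v^*H^jA=0$ for all $j$. By the Cayley–Hamilton theorem, only $j<n$ is needed. ∎

**Corollary 4.1.** *A real matrix is an exponent of some OFBM if and only if its roots satisfy $0\le\operatorname{Re}h_k\le1$ and those with real part $0$ or $1$ are semisimple.*

**Proof.** The group $c^L$ preserves a nondegenerate Gaussian law if and only if $L$ is semisimple with purely imaginary roots. Apply this to $H$ on $V_0$ and to $H-I$ on $V_1$. For existence, take $Z_0$ and $Z_1$ independent and $A$ real with range $V$. ∎

The bounds on the real parts, and the condition at real part $0$, go back to [9, 11]. One Jordan block with root $1$ is excluded in [6, Proposition C.1].

**Remark 4.1.** Suppose that an OFBM violates (1.2), so that $(Z_0,Z_1)\ne0$. Then either $X(0)\ne0$, or the entries of $Z_1$ give a nonzero element of $\mathcal H_{-\infty}(X)$. Moreover, $Z_0$ and $Z_1$ are determined by the path on $[0,t]$ for every $t>0$. Such an OFBM has neither of the representations studied in the next two sections. We assume (1.2) from now on.

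## 5. One-sided representations

With $T$ as in (1.5), put

$$\ell=\operatorname{rank}\operatorname{Re}T-\operatorname{rank}T,\qquad m=2\operatorname{rank}T-\operatorname{rank}\operatorname{Re}T.$$

Lemma B.1 shows that $\ell,m\ge0$ and constructs a decomposition

$$T=Ce^{i\pi Q}C^*+WW^*.\tag{5.1}$$

Here $C$ is a real $n\times m$ matrix, $Q\in so(m)$, $W$ is a complex $n\times\ell$ matrix, and the columns of $[C,W,\overline W]$ are linearly independent. If $A$ is invertible, then $W$ is absent and one can take

$$C=(T\,\#\,\overline T)^{1/2},\qquad Q=\frac1{i\pi}\log\big(C^{-1}TC^{-1}\big),\tag{5.2}$$

where $T\,\#\,\overline T=T^{1/2}(T^{-1/2}\,\overline T\,T^{-1/2})^{1/2}T^{1/2}$ is the matrix geometric mean [2].

Consider the operator $L(Y)=DY-YQ$ on $n\times m$ matrices. It satisfies $p^LY=p^DYp^{-Q}$. Since the roots of $Q$ are purely imaginary, the roots of $L$ lie in the strip $|\operatorname{Re}d|<1/2$. We may therefore define the real matrices

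$$M=\sqrt{2\pi}\;\Gamma(I+L)^{-1}C,\qquad k(u)=u_+^DMu_+^{-Q}.\tag{5.3}$$

Equivalently, $M$ is the unique solution of $\int_0^\infty e^{-u}u^DMu^{-Q}du=\sqrt{2\pi}\,C$.

**Theorem 5.1 (Wold decomposition).** *Assume (1.2). Let $B$ and $B'$ be independent Brownian motions of dimensions $m$ and $\ell$. Define*

$$X^r(t)=\int_{\mathbb R}\big(k(t-u)-k(-u)\big)B(du),$$

$$X^s(t)=\int_{\mathbb R}e_t(x)(ix)^{-D}\big(W1_{\{x>0\}}+\overline W1_{\{x<0\}}\big)\widetilde B'(dx).$$

*Then $X=X^r+X^s$ has the law of $X_A$, and*

$$\mathcal H_t(X)=\mathcal H_t(B)\oplus\mathcal H_\infty(B'),\qquad t\in\mathbb R.\tag{5.4}$$

**Proof.** *Step 1: the law.* Lemma A.1, applied to $L$, and (2.1) give

$$X^r(t)=\int_{\mathbb R}e_t(x)(ix)^{-D}C(ix)^Q\,\widetilde B(dx).\tag{5.5}$$

Let $x>0$. Then $(ix)^Q=x^Qe^{i\pi Q/2}$, where the two factors commute, the first is orthogonal and the second is Hermitian. Hence $(ix)^Q\big((ix)^Q\big)^*=e^{i\pi Q}$. By (5.1), the spectral density of $X$ at $x$ is
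$$(ix)^{-D}\,T\,\big((ix)^{-D}\big)^*=x^{-D}Sx^{-D^*}.$$
Its values for $x<0$ follow by conjugation. Thus $X\overset{\mathcal L}{=}X_A$.

*Step 2: a Hardy space condition.* The triple $(X,B,B')$ has stationary increments, so it suffices to prove (5.4) for $t=0$. The inclusion $\subseteq$ holds because $k$ vanishes on $(-\infty,0)$.

For the reverse inclusion, let
$$\eta=\int a(u)^*B(du)+\int b(u)^*B'(du)$$
be orthogonal to $\mathcal H_0(X)$, where $a$ and $b$ are real vector functions in $L^2$. We must show that $b=0$ and that $a$ vanishes on $(-\infty,0)$.

Let $\varphi$ and $\psi$ be the complex conjugates of $\widehat a$ and $\widehat b$. Write $\psi_\pm=\psi1_{\{\pm x>0\}}$ and
$$\Phi(x)=(ix)^{-D}\big(C(ix)^Q\varphi(x)+W\psi_+(x)+\overline W\psi_-(x)\big).$$
By (1.2) and the Cauchy–Schwarz inequality, $\Phi(x)/(1+ix)$ is integrable. Orthogonality of $\eta$ to $X(s-u)-X(s)$ means that
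$$\int_{\mathbb R}e^{isx}e_{-u}(x)\Phi(x)\,dx=0,\qquad s\le0,\ u\ge0.$$
Integrate this against $e^{-u}du$. Fubini's theorem applies by the bound on $e_t$ in Section 2.1, and
$$\int_0^\infty e^{-u}e_{-u}(x)\,du=-\frac1{1+ix}.$$
By (H1), the entries of $\Phi(x)/(1+ix)$ belong to $\mathbb H^1$.

*Step 3: separating the components.* The roots of $I+D$ have real parts in $(1/2,3/2)$. Hence $p^{I+D}(1+p)^{-2}$ is bounded and analytic in $\operatorname{Re}p>0$. Multiply $\Phi/(1+ix)$ by this function, and then by a left inverse of $[C,W,\overline W]$. With $g(p)=p/(1+p)^3$, we find that
$$g(ix)(ix)^Q\varphi,\qquad g(ix)\psi_+,\qquad g(ix)\psi_-$$
all have entries in $\mathbb H^1$.

The last two functions vanish on a half-line, so they are zero by (H2). Thus $b=0$. The function $p^{-Q}$ is analytic and bounded by $e^{\pi\|Q\|/2}$ in the half-plane, so $g\varphi$ has entries in $\mathbb H^1$. As $g$ is outer, (H3) shows that $\varphi$ has entries in $\mathbb H^2$. By (H1), $a$ vanishes on $(-\infty,0)$. ∎

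By a *one-sided moving average* we mean any process $\int(K(t-u)-K(-u))B(du)$ in which the matrix function $K$ vanishes on $(-\infty,0)$. The dimension of $B$ is arbitrary.

**Corollary 5.1.** *For an OFBM $X$ satisfying (1.2), the following are equivalent:*

*(i) $X$ has the law of a one-sided moving average;*

*(ii) $\mathcal H_{-\infty}(X)=\{0\}$;*

*(iii) $\operatorname{rank}T=\operatorname{rank}\operatorname{Re}T$;*

*(iv) $X$ has the representation (1.7), with $B$ of dimension $\operatorname{rank}A$ and $\mathcal H_t(X)=\mathcal H_t(B)$ for all $t$.*

*They hold whenever $A$ is invertible. Moreover, (1.4) holds with $M_-=0$ for some $M_+$ if and only if $T$ is real.*

**Proof.** Under (i), we have $\mathcal H_t(X)\subseteq\mathcal H_t(B)$, which gives (ii). By (5.4), $\mathcal H_{-\infty}(X)=\mathcal H_\infty(B')$, so (ii) forces $\ell=0$. This is (iii). Theorem 5.1 then gives (iv), which contains (i). If $A$ is invertible, both $T$ and $\operatorname{Re}T$ are positive definite.

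If $T$ is real, the construction in Lemma B.1 gives $\ell=0$ and $Q=0$. Conversely, if $M_-=0$, Lemma A.1 gives $2\pi T=\Gamma(I+D)M_+M_+^*\Gamma(I+D)^*$, which is real. ∎

The theorem also solves the prediction problem from the infinite past.

**Corollary 5.2.** *In the setting of Theorem 5.1, for $t>0$,*

$$\mathbb E\big(X(t)\mid X(s),\,s\le0\big)=X^s(t)+\int_{-\infty}^0\big(k(t-u)-k(-u)\big)B(du).$$

*The covariance of the prediction error is $t^HPt^{H^*}$, where $P$ is the unique solution of $HP+PH^*=MM^*$.*

**Proof.** By (5.4), the error is $\int_0^tk(t-u)B(du)$. Since $u^{-Q}$ is orthogonal, its covariance is
$$\int_0^tu^DMM^*u^{D^*}du=t^HPt^{H^*},\qquad P=\int_0^1u^HMM^*u^{H^*}\frac{du}u.$$
Integrating the derivative of $u^HMM^*u^{H^*}$ over $(0,1)$ gives the equation for $P$. Its solution is unique because $\operatorname{Re}h_k>0$. ∎

**Example 5.1.** Let $H=\operatorname{diag}(h_1,h_2)$, $S_{11}=S_{22}=1$ and $S_{12}=\rho e^{i\omega}$, where $0\le\rho\le1$. Then $T_{12}=\rho e^{i\alpha}$ with $\alpha=\omega+\pi(h_1-h_2)/2$.

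If $\rho<1$, the process is one-sided. The roots of $Q$ are $\pm i\theta$, where
$$\sinh(\pi\theta)=\frac{\rho\,|\sin\alpha|}{\sqrt{1-\rho^2}}.$$
Indeed, in the notation of Appendix B, $\nu^2=\det(\operatorname{Im}T)/\det(\operatorname{Re}T)$. The $j$th row of $k(u)$ is $u^{h_j-1/2}$ times a fixed vector rotated through the angle $\theta\log u$. Rotation occurs even in the time-reversible case $\omega=0$, provided that $h_1\ne h_2$ and $\rho>0$.

If $\rho=1$ and $\sin\alpha\ne0$, the process is proper and $m=0$. Its entire future is then determined by its past, although each component is a fractional Brownian motion. The example in [6, Remark 3.1] is of this kind.

## 6. Volterra representations

A *Volterra representation* of $X$ is an identity in law
$$X(t)=\int_0^tK(t,u)B(du),\qquad t\ge0,$$
where $K(t,\cdot)\in L^2$ and $B$ has any dimension. Let $\mathcal H_{[0,t]}(X)$ be the closed span of the entries of $X(s)$, $0\le s\le t$.

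**Theorem 6.1.** *For an OFBM $X$ satisfying (1.2), the following are equivalent:*

*(i) $X$ has a Volterra representation;*

*(ii) $\bigcap_{t>0}\mathcal H_{[0,t]}(X)=\{0\}$;*

*(iii) $A$ is invertible;*

*(iv) there are an $n$-dimensional Brownian motion $B$ and a matrix function $\kappa\in L^2(0,\infty)$ such that, for all $t>0$,*
$$X(t)=t^H\int_0^t\kappa\big(\log(t/u)\big)u^{-1/2}B(du),\qquad\mathcal H_{[0,t]}(X)=\mathcal H_{[0,t]}(B).$$

**Proof.** The implications (iv) ⇒ (i) ⇒ (ii) are immediate. For the others, we use the stationary process $Y(\tau)=e^{-\tau H}X(e^\tau)$. Scalars added to matrices below stand for multiples of $I$.

*Step 1: the spectral density of $Y$.* Put $G(y)=(e^{ie^y}-1)e^{-yH}A$. By (3.2), with $|x|=e^y$,
$$\mathbb EY(\tau)Y(0)^*=2\operatorname{Re}\int_{\mathbb R}G(y+\tau)G(y)^*\,dy.$$
For $0<\operatorname{Re}s<1$, we have the absolutely convergent integral
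$$\int_0^\infty x^{-s-1}(e^{ix}-1)\,dx=\Gamma(-s)e^{-i\pi s/2}.$$
By Cauchy's formula it remains valid for $s=H+i\xi$. Setting $A_+=e^{-i\pi H/2}A$ and $A_-=\overline{A_+}$, we get
$$\int_{\mathbb R}e^{-i\xi y}G(y)\,dy=e^{\pi\xi/2}\,\Gamma(-H-i\xi)A_+.$$
By Plancherel's identity, $Y$ has the spectral density

$$\phi(\xi)=\frac1{2\pi}\,\Gamma(-H-i\xi)\big(e^{\pi\xi}A_+A_+^*+e^{-\pi\xi}A_-A_-^*\big)\Gamma(-H-i\xi)^*.\tag{6.1}$$

*Step 2: (iii) implies (iv).* The middle factor in (6.1) is at least $\delta e^{\pi|\xi|}I$ for some $\delta>0$. By Stirling's formula, for some $\delta'>0$,
$$|\det\Gamma(-H-i\xi)|^2=\prod_k|\Gamma(-h_k-i\xi)|^2\ge\delta'(1+|\xi|)^{-3n}e^{-n\pi|\xi|}.$$
Thus $\det\phi(\xi)$ is bounded below by a positive multiple of $(1+|\xi|)^{-3n}$. The second part of (S2) applies. Taking $B(t)=\int_{-\infty}^{\log t}e^{\sigma/2}B_0(d\sigma)$ gives (iv).

*Step 3: (ii) implies (iii).* By (S2), $\phi=\Psi\Psi^*$, where $\Psi$ has entries in $\mathbb H^2$. Define
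$$b(p)=e^{-i\pi H}\,\frac{\Gamma(I+H+p)}{\Gamma(2+p)}=e^{-i\pi H}\,\Gamma(I-H)^{-1}\int_0^1u^{H+p}(1-u)^{-H}\,du.$$
The integral shows that $b$ is bounded and analytic in $\operatorname{Re}p>0$.

Let $\Lambda=e^{2\pi iH}$. By (1.2), $\Lambda$ has no root in $[0,\infty)$. Hence $R(\xi)=(I-e^{-2\pi\xi}\Lambda)^{-1}$ exists for all real $\xi$. The reflection formula $\Gamma(1+s)\Gamma(-s)=-\pi/\sin(\pi s)$ gives
$$b(i\xi)\,\Gamma(-H-i\xi)=\frac{2\pi i\,e^{-\pi\xi}}{\Gamma(2+i\xi)}\,R(\xi).$$
Therefore, for $v\in\mathbb C^n$ and a.e. $\xi$,

$$|v^*b\Psi|^2=\frac{2\pi}{|\Gamma(2+i\xi)|^2}\Big(e^{-\pi\xi}|v^*R(\xi)A_+|^2+e^{-3\pi\xi}|v^*R(\xi)A_-|^2\Big).\tag{6.2}$$

Suppose that $A$ is singular, and choose $v\ne0$ with $v^*A_+=0$. As $\xi\to+\infty$, we have $v^*R(\xi)A_+=O(e^{-2\pi\xi})$, while $R(\xi)$ stays bounded. Also,
$$|\Gamma(2+i\xi)|^2=\frac{(1+\xi^2)\pi\xi}{\sinh(\pi\xi)}\ge e^{-\pi\xi},\qquad\xi\ge1.$$
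Hence (6.2) is $O(e^{-2\pi\xi})$. The entries of $v^*b\Psi$ lie in $\mathbb H^2$, so (H2) forces them to vanish identically.

It follows from (6.2) that $v^*R(\xi)A_\pm=0$ for all $\xi$. Expanding in powers of $e^{-2\pi\xi}$ gives $v^*\Lambda^jA_\pm=0$ for all $j\ge0$. Now $H=(2\pi i)^{-1}\log\Lambda$ for the branch of the logarithm with argument in $(0,2\pi)$. So $H$, and every entire function of $H$, is a polynomial in $\Lambda$. Consequently,
$$v^*H^jA=v^*H^j\overline A=0,\qquad j\ge0.$$
This contradicts (4.1). ∎

**Example 6.1.** In Example 5.1, take $\rho=1$, $\sin\alpha=0$ and $h_1\ne h_2$. The resulting OFBM consists of two Mandelbrot–Van Ness integrals driven by one scalar Brownian motion. It is a one-sided moving average, but it has no Volterra representation. Under (1.2), the classes of Volterra OFBMs, one-sided OFBMs and all OFBMs therefore form a strictly increasing chain, already for $n=2$.

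## Appendix A: Fourier transforms of the kernels

**Lemma A.1.** *Let $L$ be an operator on a finite-dimensional space whose roots lie in $\Sigma=\{d:|\operatorname{Re}d|<1/2\}$. The functions $u\mapsto(t-u)_\pm^L-(-u)_\pm^L$ are square integrable, with Fourier transforms*

$$\pm\,e_t(x)(\pm ix)^{-L}\,\Gamma(I+L).\tag{A.1}$$

*Under (1.2), the functions $u\mapsto f_j(t-u)-f_j(-u)$, $j=1,2$, are square integrable, with respective transforms*

$$2e_t(x)|x|^{-D}\Gamma(I+D)\cos(\pi D/2),\qquad-2i\operatorname{sign}(x)\,e_t(x)|x|^{-D}\Gamma(I+D)\sigma(D).\tag{A.2}$$

**Proof.** First let $L=d$ be a scalar. For real $d\ne0$, the formula with the upper sign is classical; see [6, Appendix A].

Let $d$ range over a compact subset of $\Sigma$. For some $\varepsilon>0$, the kernel is then bounded by a multiple of $|u|^{\varepsilon-1/2}+|t-u|^{\varepsilon-1/2}$ on bounded sets, and by a multiple of $|u|^{-1/2-\varepsilon}$ for large $|u|$. The function (A.1) is bounded by a multiple of $(|x|^{1/2-\varepsilon}+|x|^{\varepsilon-1/2})/(1+|x|)$. Both functions are therefore holomorphic maps from $\Sigma$ to $L^2(\mathbb R)$, and the formula extends to all of $\Sigma$.

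Replacing $(t,u)$ by $(-t,-u)$ gives the lower sign, because $e_{-t}(-x)=-e_t(x)$.

The difference of the two formulas is the first formula in (A.2). Their sum is the transform of $|t-u|^d-|u|^d$. This holomorphic $L^2$-valued function vanishes at $d=0$, so it remains holomorphic after division by $d$. The quotient is $\int_{|u|}^{|t-u|}v^{d-1}dv$, which gives the second formula in (A.2) throughout $\Sigma$.

Finally, apply $f(L)=(2\pi i)^{-1}\oint f(z)(zI-L)^{-1}dz$ along a contour in $\Sigma$. The contour integral converges in $L^2$, so it commutes with the Fourier transform. ∎

**Remark A.1.** The leading minus sign in the lower case of (A.1) is absent from [6, Proposition 3.1]. It is forced by the case $L=0$, in which the two kernels sum to zero. It changes the expressions for $M_\pm$ given there, but not their existence.

## Appendix B: A normal form for Hermitian matrices

**Lemma B.1.** *Every positive semidefinite Hermitian matrix $T$ has a decomposition (5.1), with the dimensions and linear independence stated there. If $T$ is invertible, one can take (5.2).*

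**Proof.** Let $r=\operatorname{rank}\operatorname{Re}T$, and write $\operatorname{Re}T=UU^*$ with $U$ a real $n\times r$ matrix. Since $0\le T\le T+\overline T=2UU^*$, we have
$$T=U(I+i\Theta)U^*,\qquad\Theta\in so(r),\quad\|\Theta\|\le1.$$
After multiplying $U$ on the right by an orthogonal matrix, we may assume that $\Theta$ is block diagonal. Its blocks are scalar zeros and matrices $\nu J$, where $0<\nu\le1$ and
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We treat each block in turn.

- For a scalar zero, put the corresponding column of $U$ into $C$, and a zero block into $Q$.
- If $\nu<1$, write $\nu=\tanh(\pi\theta)$. Since $(iJ)^2=I$, we have $I+i\nu J=e^{i\pi\theta J}/\cosh(\pi\theta)$. Put the two corresponding columns of $U$, divided by $\sqrt{\cosh(\pi\theta)}$, into $C$. Put $\theta J$ into $Q$.
- If $\nu=1$, then $I+iJ=ww^*$ with $w=(1,i)^\top$. Put $u_1+iu_2$ into $W$, where $u_1,u_2$ are the corresponding columns of $U$.

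This gives (5.1). The number of blocks with $\nu=1$ is $\dim\ker(I+i\Theta)=r-\operatorname{rank}T=\ell$, and $C$ has $r-2\ell=m$ columns. The matrix $[C,W,\overline W]$ equals $U$ times an invertible matrix, so its columns are independent.

Now suppose that $T$ is invertible. Then $T=Ce^{i\pi Q}C^*$ and $\overline T=Ce^{-i\pi Q}C^*$, so
$$(CC^*)\,T^{-1}(CC^*)=\overline T.$$
The unique positive definite solution of this equation is $CC^*=T\,\#\,\overline T$. Replace $(C,Q)$ by $(CO,O^*QO)$, with $O$ orthogonal and chosen so that $CO$ is positive definite. This gives (5.2). ∎
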